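\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{stat}{}[section]
\def\bs{\begin{stat}}
\def\es{\end{stat}}
\def\bp{\noindent{\bf Proof}\ \ }
\newcommand{\ep}{\hfill$\square$\medskip}
\newcommand{\rf}[1]{{\bf\ref{#1}}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cC}{{\cal C}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf PACKING $k$-EDGE TREES IN GRAPHS OF}\\[2ex]
{\Large\bf GIVEN MINIMUM AND MAXIMUM DEGREE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a graph on $v(G)$ vertices with all degrees between $r$ and $s$,
let $\tau_k(G)$ be the largest number of disjoint $k$-edge trees in $G$, and
put $m=\lfloor (r+1)/(k+1)\rfloor$, where $2\le k\le r\le s$. Kelmans found
the sharp lower bound on $\tau_2(G)$ for $r=2$. We prove that
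\\[0.5ex]
$(a1)$ $\tau_2(G)\ge\min\{\frac{r-1}{s+r-1},\frac{m}{3m+2}\}\,v(G)$ for all
$r$ and $s$,
\\[0.5ex]
$(a2)$ this bound is sharp unless $r=s\equiv3\bmod 6$, and in that case the
sharp bound is $\frac{r^2+3}{3(r+1)^2}\,v(G)$,
\\[0.5ex]
$(a3)$ $\tau_k(G)\ge\min\{\frac{r-k+1}{s+r-k+1},\frac{m}{(k+1)m+k}\}\,v(G)$
if $r\le2k$, or $r\ge k^2-1$, or $s\ge k(r+1)$, and this bound is sharp
whenever $r<s$, and
\\[0.5ex]
$(a4)$ for no $k\ge3$ can $k^2-1$ be lowered in $(a3)$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and ``disjoint'' means vertex disjoint. We
follow the notation of \cite{K}. Thus $v(G)$ is the order of $G$, $\tau_k(G)$
is the largest number of disjoint $k$-edge trees in $G$, and
$\lambda(G)=\tau_2(G)$ counts disjoint 2-edge paths. The class $\cG_r^s$
consists of the graphs with minimum degree at least $r$ and maximum degree at
most $s$.

Computing $\lambda(G)$ is $NP$-hard \cite{KH}, so no analogue of the
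Tutte--Berge formula is to be expected. Sharp lower bounds are known for small
minimum degree.

\bs{\em\cite{KM}}\label{cubic}
Every cubic graph $G$ has $\lambda(G)\ge v(G)/4$.
\es

\bs{\em\cite{K}}\label{kelmans}
The following bounds hold and are sharp:
\\[0.5ex]
$(a1)$ $\lambda(G)\ge v(G)/(s+1)$ for $G\in\cG_2^s$ and $s\ge4$,
\\[0.5ex]
$(a2)$ $\lambda(G)\ge v(G)/4$ for $G\in\cG_2^3$ without components of order five,
\\[0.5ex]
$(a3)$ $\tau_k(G)\ge(v(G)-k)/(sk-k+1)$ for connected $G\in\cG_1^s$ and $s\ge3$.
\es

Other work has concentrated on subcubic and regular graphs. Kosowski,
Ma{\l}afiejski and \.Zyli\'nski gave a linear time algorithm for
\rf{kelmans}$(a2)$ \cite{KMZ1} and improved \rf{cubic} for large connected
graphs \cite{KMZ2}. Kelmans, Mubayi and Sudakov \cite{KMS} showed that regular
graphs of large degree have almost perfect packings by any fixed tree. Further
results are surveyed in \cite{K2}. A recent preprint proves the following
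conjecture of Magnant and Martin.

\bs{\em\cite{MM}}\label{paths}
The vertex set of an $r$-regular graph $G$ can be partitioned into at most
$v(G)/(r+1)$ paths.
\es

Cutting these paths gives disjoint $k$-edge trees that miss at most
$kv(G)/(r+1)$ vertices. For irregular graphs of minimum degree $r\ge3$ we know
of no earlier sharp bound that makes use of $r$. Our first question is:
\\[1ex]
\indent{\em What is the least value of $\lambda(G)/v(G)$ on $\cG_r^s$?}
\\[1ex]
\indent The next three statements answer it for all $2\le r\le s$.

\bs\label{Main}
Let $2\le r\le s$, $m=\lfloor(r+1)/3\rfloor$, and $G\in\cG_r^s$. Then
\[
\lambda(G)\ge\min\Big\{\frac{r-1}{s+r-1},\ \frac{m}{3m+2}\Big\}\,v(G).
\]
\es

\bs\label{Reg}
Let $G$ be $r$-regular, where $r\equiv3\bmod6$. Then
$\lambda(G)\ge\frac{r^2+3}{3(r+1)^2}\,v(G)$.
\es

\bs\label{Sharp}
The bound in \rf{Main} is attained for every pair $(r,s)$ other than
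$r=s\equiv3\bmod6$. For those pairs the bound in \rf{Reg} is attained.
\es

The case $r=2$, $s\ge4$ of \rf{Main} is \rf{kelmans}$(a1)$. For large $s$ our
bound is about $r-1$ times that one. The case $r=3$ of \rf{Reg} is \rf{cubic},
which we quote rather than reprove. We do not use \rf{kelmans} or \rf{paths}.

Theorem \rf{Main} is the case $k=2$ of a result on $k$-edge trees.

\bs\label{Trees}
Let $2\le k\le r\le s$, $m=\lfloor(r+1)/(k+1)\rfloor$, and $p=r+1-km$. Suppose
that at least one of the following holds:
\\[0.5ex]
$(c1)$ $r\le2k$,\quad $(c2)$ $r\ge k^2-1$,\quad $(c3)$ $s\le kp(m+1)$,\quad
$(c4)$ $s\ge k(r+1)$.
\\[0.5ex]
Then every $G\in\cG_r^s$ satisfies
\begin{equation}\label{bound}
\tau_k(G)\ge\min\Big\{\frac{r-k+1}{s+r-k+1},\ \frac{m}{(k+1)m+k}\Big\}\,v(G).
\end{equation}
\es

For each $k$, all but finitely many pairs $(r,s)$ satisfy the hypothesis.
Condition $(c3)$ always holds for $r=s$. In that case \eqref{bound} equals the
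bound given by \rf{paths} if $k+1$ divides $r+2$, and is stronger otherwise.
For $k\ge3$ some hypothesis is necessary.

\bs\label{SharpTrees}
$(a1)$ Under the hypothesis of \rf{Trees}, the bound \eqref{bound} is attained,
except possibly when $r=s$ and $r((k+1)m+k)$ is odd. If the first term is the
minimum, then it is attained by infinitely many connected graphs.
\\[0.5ex]
$(a2)$ For every $k\ge3$, inequality \eqref{bound} fails for some graphs with
$r=k^2-2$ and $s=k^3-2k+1$.
\es

For $k\ge3$ we do not determine the best constant for the pairs omitted from
\rf{Trees} or excepted in \rf{SharpTrees}$(a1)$. A bound valid for all
$2\le k\le r\le s$ is given in \rf{All}.

The proofs of \rf{kelmans}$(a1)$ and $(a2)$ in \cite{K} reduce paths of
vertices of degree two, which are absent when $r\ge3$. We use instead a
decomposition of an arbitrary graph (Section \ref{decomp}), modelled on the
Gallai--Edmonds decomposition. Surplus and alternating paths are standard tools
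of matching theory \cite{LP}. Assigning leaves to fixed centres by a bipartite
matching is also familiar from kernelization, see for example \cite{X}.

\section{Main notions, notation and simple observations}

Fix a graph $G$ and an integer $k\ge2$. We write $d_X(v)$ for the number of
neighbours of $v$ in $X$. A vertex set is {\em connected} if it induces a
connected subgraph. A {\em piece} is a connected set of $k+1$ vertices, so
$\tau_k(G)$ is the largest number of disjoint pieces.

Let $\cK$ be a family of $\tau_k(G)$ disjoint nonempty connected sets, each of
size at most $k+1$. Its members are called {\em cores}. We use the following
notation:
\\[0.7ex]
$R$ is the set of vertices that lie in no core,
\\[0.7ex]
$b(K)=k+1-|K|$ for $K\in\cK$,
\\[0.7ex]
$N(K)$ is the set of vertices of $R$ having a neighbour in $K$,
\\[0.7ex]
$N(\cX)=\bigcup_{K\in\cX}N(K)$ and $\sigma(\cX)=|N(\cX)|-\sum_{K\in\cX}b(K)$
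for $\cX\subseteq\cK$.
\\[1ex]
\indent
A {\em filling} $\mu$ of $\cX$ assigns to the cores $K\in\cX$ disjoint sets
$\mu(K)\subseteq N(K)$ with $|\mu(K)|=b(K)$. We write $\mu(\cX)$ for their
union. Each $K\cup\mu(K)$ is a piece. A set $Z\subseteq R$ is {\em spare} if
some filling $\nu$ of $\cK$ {\em avoids} it, that is,
$Z\cap\nu(\cK)=\emptyset$.

\bs\label{spare}
$(a1)$ A set $Z\subseteq R$ is spare if and only if
$|Z\cap N(\cX)|\le\sigma(\cX)$ for all $\cX\subseteq\cK$.
\\[0.5ex]
$(a2)$ If $\cK$ has a filling, then the spare sets are the independent sets of
a matroid.
\\[0.5ex]
$(a3)$ No piece is spare.
\es

\bp
Apply Hall's theorem to $b(K)$ copies of each set $N(K)\setminus Z$ to get
$(a1)$. The sets $\nu(\cK)$ are the bases of a transversal matroid \cite{EF},
and the matroid in $(a2)$ is its dual. A spare piece would give $\tau_k(G)+1$
disjoint pieces.
\ep

We call $\cK$ a {\em frame} if it has a filling and each one-vertex subset of
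$R$ is spare. By \rf{spare}$(a1)$, this means that for all $\cX\subseteq\cK$,
\begin{equation}\label{frame}
\sigma(\cX)\ge0,\quad\mbox{and}\quad
\sigma(\cX)\ge1\ \mbox{ if }N(\cX)\ne\emptyset .
\end{equation}
A largest family of disjoint pieces is a frame. A frame is {\em optimal} if
$|R|$ is as large as possible. A core is {\em low} if it belongs to some $\cX$
with $\sigma(\cX)\le k$, and {\em high} otherwise.

\bs\label{shrink}
Let $K$ be a core of an optimal frame $\cK$, and let $|K|\ge2$.
\\[0.5ex]
$(a1)$ If $\nu$ is a filling of $\cK$, $w\in K$, and $K-w$ is connected, then
$K-w$ has at most $b(K)$ neighbours in $R\setminus\nu(\cK-K)$.
\\[0.5ex]
$(a2)$ Every spare subset of $N(K)$ has at most $b(K)$ vertices.
\\[0.5ex]
$(a3)$ $K$ is low.
\es

\bp
Suppose that $(a1)$ fails. Replace $K$ by $K'=K-w$, fill $K'$ with $b(K)+1$ of
those neighbours, and keep $\nu$ on the other cores. A subfamily containing
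$K'$ has the unused neighbour $w$, so it has $\sigma\ge1$. For any other
subfamily $\cX$, the set $N(\cX)$ is unchanged or gains $w$. Hence
\eqref{frame} still holds, while $|R|$ has grown, a contradiction.

Let $w,w'$ be two leaves of a spanning tree of $G[K]$. Every vertex of $N(K)$
has a neighbour in $K-w$ or in $K-w'$. By $(a1)$, every filling $\nu$ satisfies
$|N(K)\setminus\nu(\cK-K)|\le2b(K)$, and $b(K)$ of these vertices form
$\nu(K)$. This gives $(a2)$.

If $K$ were high, Hall's condition would still hold with $b(K)+k+1$ in place of
$b(K)$. Then $N(K)$ would have a spare subset of size $k+1$, contrary to $(a2)$.
\ep

\section{Graph decompositions}\label{decomp}

Let $\cK$ be an optimal frame, $\cL$ the family of its low cores, and $S$ the
union of its high cores. Let $\mu$ be {\em any} filling of $\cL$. It need not
extend to a filling of $\cK$. Put
\[
T_K=K\cup\mu(K)\quad(K\in\cL),\qquad U=R\setminus\mu(\cL).
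\]
The sets $S$, $U$ and the pieces $T_K$ partition $V(G)$. High cores are single
vertices by \rf{shrink}$(a3)$. Hence
\begin{equation}\label{count}
\tau_k(G)=|S|+|\cL|,\qquad v(G)=|S|+(k+1)|\cL|+|U|.
\end{equation}

\bs\label{few}
$(a1)$ Every subset of $U$ with at most $k+1$ vertices is spare.
\\[0.5ex]
$(a2)$ $|N(K)\cap U|\le b(K)\le k$ for every $K\in\cL$.
\\[0.5ex]
$(a3)$ $d_U(v)\le k$ for every vertex $v\notin S$.
\es

\bp(uses \rf{spare} and \rf{shrink}).
If $\cX\subseteq\cL$, then $\mu(\cX)\subseteq N(\cX)\setminus U$, and so
$|U\cap N(\cX)|\le\sigma(\cX)$. Otherwise $\sigma(\cX)\ge k+1$. Thus $(a1)$
follows from \rf{spare}$(a1)$.

A low core $K$ lies in some $\cX$ with $\sigma(\cX)\le k$, and all cores of
this $\cX$ are low. Hence $|N(K)\cap U|\le k$, which is $(a2)$ for $|K|=1$.
For $|K|\ge2$ use $(a1)$ and \rf{shrink}$(a2)$.

For a vertex of a low core, $(a3)$ follows from $(a2)$. Suppose that $v\in R$
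has a set $Y$ of $k+1$ neighbours in $U$. Both $\{v\}$ and $Y$ are spare. By
\rf{spare}$(a2)$, so is a set formed by $v$ and some $k$ vertices of $Y$. This
set is a piece, contrary to \rf{spare}$(a3)$.
\ep

An {\em augmentation} for $\mu$ is a piece $Z\subseteq R$ together with an
injection $\psi:Z\setminus U\to U\setminus Z$ such that $\psi(v)$ has a
neighbour in $T_K\setminus Z$ whenever $v\in Z\cap\mu(K)$. Thus $\psi(v)$ can
take the place of $v$ in $T_K$.

\bs\label{noaug}
No filling of $\cL$ has an augmentation.
\es

\bp(uses \rf{few}).
Choose a counterexample $(\mu,Z,\psi)$ with $|Z\setminus U|$ minimum. The set
$Q=(Z\cap U)\cup\psi(Z\setminus U)$ consists of $k+1$ vertices of $U$. Let
$\cX_0$ be the family of low cores $K$ with $\mu(K)\cap Z\ne\emptyset$. Form a
digraph on $\cL$ with an arc $K\to K'$ whenever $N(K)$ meets $\mu(K')$. Let
$\cX\supseteq\cX_0$ be the family of cores reachable from $\cX_0$.
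\\[1ex]
${\bf(p1)}$ Suppose that $N(\cX)$ contains a vertex $y\in U\setminus Q$. Take a
shortest path $K_0\to\dots\to K_j$ with $K_0\in\cX_0$ and $y\in N(K_j)$. Then
$K_1,\dots,K_j\notin\cX_0$. Choose $y_0\in\mu(K_0)\cap Z$ and
$y_i\in N(K_{i-1})\cap\mu(K_i)$ for $1\le i\le j$, and put $y_{j+1}=y$. None of
$y_1,\dots,y_{j+1}$ lies in $Z\cup Q$. Replace $y_i$ by $y_{i+1}$ in $\mu(K_i)$
for $0\le i\le j$. This gives a filling in which $U$ becomes $U-y+y_0$, and no
set $T_K\setminus Z$ with $K\in\cX_0$ loses a vertex. So $Z$, with the
restriction of $\psi$, is a smaller counterexample, a contradiction.
\\[1ex]
${\bf(p2)}$ Otherwise $N(\cX)\subseteq\mu(\cX)\cup Q$. By \rf{few}$(a1)$, some
filling $\nu$ of $\cK$ avoids $Q$. Then $\nu(\cX)\subseteq\mu(\cX)$, and these
sets have the same size, so they are equal. We may therefore assume that
$\nu=\mu$ on $\cX$. Consider the pieces $K\cup\nu(K)$, $K\in\cK$. For each
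$K\in\cX_0$ replace $T_K$ by $(T_K\setminus Z)\cup\psi(T_K\cap Z)$. This is a
piece, since $T_K\setminus Z$ consists of $K$ and neighbours of $K$. Adding $Z$
gives $\tau_k(G)+1$ disjoint pieces, a contradiction.
\ep

For $K\in\cL$ choose a maximal set $K^+$ such that
$K\subseteq K^+\subseteq T_K$ and $K^+$ has at most $k$ neighbours in $U$. It
exists by \rf{few}$(a2)$. Let $A_K$ be the set of these neighbours. We say that
the vertices of $A_K$ {\em own} the piece $T_K$. So each piece $T_K$ has at
most $k$ owners. If $v\in T_K\setminus K^+$, then $A_K$ and the neighbours of
$v$ in $U$ together make up at least $k+1$ vertices. In particular,
$A_K\ne\emptyset$ in this case, by \rf{few}$(a3)$.

\bs\label{own}
Every $x\in U$ has at most $k-1$ neighbours that lie neither in $S$ nor in a
piece owned by $x$.
\es

\bp(uses \rf{noaug}).
Suppose that $W$ is a set of $k$ such neighbours. If $v\in W\cap T_K$, then
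$x\notin A_K$, and so $v\notin K^+$. Choose a maximal set $W'$, with
$W\cap U\subseteq W'\subseteq W$, that has an injection $\psi:W'\to U$
satisfying
\[
\psi(v)=v\ \mbox{ for }v\in U,\qquad \psi(v)\in A_K\ \mbox{ for }v\in T_K .
\]
Note that $x\notin\psi(W')$. If $W'=W$, then $W+x$ and the restriction of
$\psi$ to $W\setminus U$ form an augmentation, contrary to \rf{noaug}.

So there is $v\in W\setminus W'$, say $v\in T_K\setminus K^+$. By the
maximality of $W'$, we have $A_K\subseteq\psi(W')$. Since $A_K\ne\emptyset$,
some $v'\in W'$ has $\psi(v')\in A_K$. The set $Q=\psi(W')+x$ contains $A_K$
and has $|W'|+1$ vertices. Hence $v$ has a set $Y$ of $k-|W'|$ neighbours in
$U\setminus Q$.

Put $W''=W'-v'+v$ and $\psi(v)=\psi(v')$. Then $Z=W''\cup Y\cup\{x\}$ is a
piece that meets none of the sets $K^+$. The map $\psi$ is injective on $W''$,
fixes $W''\cap U$, and takes no value in $Y+x$. So it maps
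$Z\setminus U=W''\setminus U$ into $U\setminus Z$. We again have an
augmentation, contrary to \rf{noaug}.
\ep

\section{Constructions of extremal graphs}\label{constr}

Let $2\le k\le r\le s$, $m=\lfloor(r+1)/(k+1)\rfloor$, and $q_j=(k+1)j+k$. Then
$q_{m-1}\le r<q_m$, and a set of $q_j$ vertices contains at most $j$ disjoint
pieces.

\bs\label{cliques}
Let $0\le j<m$, $q=q_j$, and $t=r+1-q$. Infinitely many connected graphs
$G\in\cG_r^s$ satisfy $\tau_k(G)\le\frac{qt+js}{q(s+t)}\,v(G)$.
\es

\bp
Let $B$ be a connected bipartite graph with parts $X$ and $Y$, in which the
vertices of $X$ have degree $q$ and those of $Y$ have degree $s$. There are
arbitrarily large such graphs. Indeed, start with many copies of $K_{s,q}$, and
repeatedly merge two components by interchanging the $Y$-ends of two edges, one
from a cycle of each.

The vertices of $G$ are the edges of $B$ and $t$ copies of each $y\in Y$. Join
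two edges of $B$ if they have the same end in $X$, and join each copy of $y$ to
the $s$ edges at $y$. Then $G$ is connected, and its degrees are $q-1+t=r$ and
$s$. If $B$ has $e$ edges, then $v(G)=e+te/s$. Deleting the $te/s$ copies
leaves $e/q$ components of order $q$. Hence $\tau_k(G)\le te/s+je/q$.
\ep

\bs\label{small}
Let $q=q_m$.
\\[0.5ex]
$(a1)$ If $r<s$ or $rq$ is even, then some $G\in\cG_r^s$ has $v(G)=q$ and
$\tau_k(G)\le m$.
\\[0.5ex]
$(a2)$ If $rq$ is odd, then some $r$-regular graph $G$ has $v(G)=rq+1$ and
$\tau_k(G)\le rm+1$.
\es

\bp
If $rq$ is even, take an $r$-regular graph of order $q$. If $rq$ is odd, then
$q\ge r+2$, and for $(a1)$ we take an $(r+1)$-regular graph of order $q$.

For $(a2)$, join two elements of $\mathbb Z_q$ if their cyclic distance is at
most $(r-1)/2$, and add the edges $\{i,i+(q-1)/2\}$ for $1\le i\le(q-1)/2$. The
vertex $0$ has degree $r-1$ and the others have degree $r$. Take $r$ copies of
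this graph and join their vertices $0$ to one new vertex. Each piece contains
the new vertex or lies in one copy.
\ep

\noindent{\bf Proof of \rf{Sharp} and \rf{SharpTrees}} (uses \rf{cliques} and
\rf{small}).
The graphs in \rf{cliques} with $j=0$ match the first term of \eqref{bound},
and those in \rf{small}$(a1)$ match the second. For $k=2$, the number $r(3m+2)$
is odd exactly when $r\equiv3\bmod6$. Then $r=3m$, and the graph in
\rf{small}$(a2)$ has $(r+1)^2$ vertices and $\lambda\le(r^2+3)/3$. With the
lower bounds proved below, this gives \rf{Sharp} and \rf{SharpTrees}$(a1)$.

Now let $k\ge3$ and $r=k^2-2$, so that $m=k-1$. The graphs in \rf{cliques} with
$j=k-2$ satisfy
\[
\frac{v(G)}{\tau_k(G)}\ge1+\frac{k(k-1)s}{(k-2)s+k^2-2}.
\]
The reciprocals of the two terms in \eqref{bound} are $1+s/(k^2-k-1)$ and
$1+k^2/(k-1)$. The right side above exceeds the first for $s<k^3-k-1$ and the
second for $s>k^3-2k$. Both inequalities hold for $s=k^3-2k+1$.
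\ep

\section{Proof of Theorems \ref{Main} and \ref{Trees}}

We first prove a bound that needs no condition on $r$ and $s$.

\bs\label{All}
Let $2\le k\le r\le s$, let $m$ and $p$ be as in \rf{Trees}, and put
\[
c=\max\Big\{1+\frac{s}{r-k+1},\quad k+1+\frac km,\quad
1+\frac{kms}{(m-1)s+kp}\Big\}.
\]
Then $\tau_k(G)\ge v(G)/c$ for every $G\in\cG_r^s$.
\es

\bp(uses \rf{few} and \rf{own}).
Put $r'=r-k+1=k(m-1)+p$, $\alpha=(c-k-1)/k$, and $\beta=(c-1)/s$. The three
lower bounds on $c$ are equivalent, respectively, to
\begin{equation}\label{lp}
r'\beta\ge1,\qquad m\alpha\ge1,\qquad(m-1)\alpha+p\beta\ge1 .
\end{equation}
Take the decomposition of Section \ref{decomp}, with $\mu$ chosen to maximize
$\sum_{v\in\mu(\cL)}d_S(v)$. For $x\in U$, let $j(x)$ be the number of pieces
owned by $x$, and let $f(x)$ be the number of those in which every vertex is
adjacent to $x$. Put
\[
w(x)=\alpha j(x)+\beta\,d_S(x)(1+f(x)).
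\]
${\bf(p1)}$ We claim that $w(x)\ge1$. This is clear if $j=j(x)\ge m$. Let
$j\le m-1$ and $f=f(x)$. The vertex $x$ has at most $kj+f$ neighbours in the
pieces it owns. So $d_S(x)+f\ge r'-kj$ by \rf{own}. In particular,
\[
d_S(x)\ge r'-(k+1)(m-1)=r+2-(k+1)m\ge1 .
\]
Hence $d_S(x)(1+f)\ge d_S(x)+f$, and $w(x)\ge\alpha j+\beta(r'-kj)$. This
expression is linear in $j$. By \eqref{lp} it is at least $1$ for $j=0$ and for
$j=m-1$, which proves the claim.
\\[1ex]
${\bf(p2)}$ Let $K\in\cL$. If $x\in N(K)\cap U$ and $v\in\mu(K)$, then $x$ can
replace $v$ in $\mu(K)$, and so $d_S(x)\le d_S(v)$. By \rf{few}$(a2)$ there are
at most $|\mu(K)|$ such vertices $x$. Summing over $K$, we get
$\sum_{x\in U}f(x)d_S(x)\le\sum_{v\in\mu(\cL)}d_S(v)$. Therefore
\[
\sum_{x\in U}d_S(x)(1+f(x))\le\sum_{v\in R}d_S(v)\le s|S| .
\]
Also $\sum_{x\in U}j(x)\le k|\cL|$. So $|U|\le k\alpha|\cL|+s\beta|S|$ by
${\bf(p1)}$, and \eqref{count} gives
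$v(G)\le(k+1+k\alpha)|\cL|+(1+s\beta)|S|=c\,\tau_k(G)$.
\ep

\noindent{\bf Proof of \rf{Trees} and \rf{Main}} (uses \rf{All}).
Let $c$ be the larger of the first two terms in \rf{All}, and define $\alpha$
and $\beta$ as above. The first two inequalities in \eqref{lp} hold, and we
must derive the third. It is enough to have $p\beta\ge1/m$ or $\alpha\ge k/r'$.

Under $(c1)$ we have $m=1$. Under $(c2)$ we have $p\ge k$: indeed $p\ge m$
always, and $p\ge k^2-k(k-1)$ if $m<k$. In both cases $mp\ge k(m-1)+p=r'$, so
$p\beta\ge1/m$. Under $(c3)$, the inequality $c-1\ge k(m+1)/m$ gives
$p\beta\ge1/m$. Under $(c4)$, the inequality $c-1\ge s/r'$ gives
$\alpha\ge(r+1)/r'-1=k/r'$. This proves \rf{Trees}.

For $k=2$, every $r$ satisfies $(c1)$ or $(c2)$. This proves \rf{Main}.
\ep

The packings in \rf{All} can be found in polynomial time. The maximality of
$|\cK|$ and $|R|$ served only to exclude explicit improvements, each of which
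can be found by bipartite matching. Start with the empty family and make these
improvements as long as possible. Whenever the number of pieces grows, take the
new pieces as cores. There are $O(v(G)^2)$ steps.

\section{Proof of Theorem \ref{Reg}}

By \rf{cubic}, we may assume that $G$ is $r$-regular with $r=3m$, where
$m\ge3$ is odd. We use Section \ref{decomp} with $k=2$.

A vertex of a set $C$ is {\em inner} if all its neighbours lie in $C$. We call
$C$ {\em closed} if it consists of $m$ of the pieces $T_K$ and two vertices of
$U$, and these two vertices are inner. Then $|C|=r+2$, so each inner vertex
{\em misses} (is not adjacent to) exactly one other vertex of $C$.

Choose an optimal frame $\cK$ and a filling $\mu$ of $\cL$ so that $|S|$ is
maximum and, subject to this, the number of closed sets is minimum.

\bs\label{noclosed}
There are no closed sets.
\es

\bp(uses \rf{spare}, \rf{few}, and \rf{noaug}).
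Suppose that $C$ is closed. Let $C\cap U=\{x,x'\}$, let $\cC$ be the family of
cores in $C$, and put $I=C\cap R$. A core of $\cC$ with two or more vertices
would have both $x$ and $x'$ as neighbours, contrary to \rf{few}$(a2)$. So
these cores are single vertices, and $|I|=2m+2$.
\\[1ex]
${\bf(p1)}$ {\em No $z\in U\setminus C$ has two neighbours in $C$.}
By \rf{few}$(a3)$, each neighbour of $z$ in $C$ is missed by $x$ or by $x'$. If
there are two, then $x$ misses one of them, say $v_1\in T_K$, and is adjacent
to all other vertices of $C$. Take $v\in\mu(K)-v_1$. Then $\{x,x',v\}$ with
$\psi(v)=z$ is an augmentation, a contradiction.
\\[1ex]
${\bf(p2)}$ {\em One cannot change the cores and the filling inside $C$,
keeping an optimal frame and the same $S$, so that $C$ consists of $m$ pieces
and two vertices $u,v\in U$, where $u$ is inner, $v$ is not inner, and $v$ has
a neighbour in these pieces.}

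Suppose that after such a change a closed set $C'$ meets $C$. Then $C'$
contains one of the pieces in $C$, since both $u$ and $v$ have neighbours in
these pieces. Each vertex of $C'\cap U$ has at least two neighbours in that
piece, so $C'\cap U=\{u,v\}$ by ${\bf(p1)}$. As $u$ has neighbours in all $m$
pieces of $C$, we get $C'=C$. But $v$ is not inner. So no closed set meets $C$,
and the change has reduced the number of closed sets, a contradiction.
\\[1ex]
${\bf(p3)}$ Call $v\in\mu(\cC)$ {\em movable} if some filling of $\cC$ within
$I$ avoids $v$ and one of $x,x'$. By ${\bf(p2)}$, movable vertices are inner.
If $K\in\cC$ is adjacent to $x$ or $x'$, then both vertices of $\mu(K)$ are
movable.

Suppose that some $a\in\mu(K_0)$, $K_0\in\cC$, is not movable. Then $x$ and
$x'$ miss $K_0$ and are adjacent to all other vertices of $C$. So every vertex
of $J=I\setminus\mu(K_0)$ is inner. Moreover, $K_0$ has no neighbour $v\in J$,
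for otherwise $x$ could replace $v$, and $v$ could replace $a$. Hence only the
cores of $\cC-K_0$ have neighbours in $J$. Take a filling of $\cK$ that avoids
$a$, and replace it by $\mu$ on $\cC-K_0$. The result avoids the piece
$\{x,x',a\}$, contrary to \rf{spare}$(a3)$.

Thus all vertices of $\mu(\cC)$ are movable. It follows that all vertices of
$I$ are inner, and that each core of $\cC$ has at least three neighbours in $I$.
\\[1ex]
${\bf(p4)}$ Since $r|C|$ is odd, some core of $\cC$ is not inner. Every vertex
of $I$ is adjacent to at least one of any two cores of $\cC$, and $|I|\ge8$. So
at most one of these cores has only three neighbours in $I$. Such a core has at
most $m+2<r$ neighbours in $C$, and is not inner. We can therefore choose a
core $\{v\}\in\cC$ that is not inner, so that each other core of $\cC$ has at
least four neighbours in $I$.

Take $y\in\mu(\{v\})$, and obtain $\cC'$ from $\cC$ by replacing $\{v\}$ with
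$\{y\}$. Each core of $\cC'$ has at least three neighbours in $I-y$, and any
two of them together are adjacent to all $2m+1$ vertices of $I-y$. Hence every
nonempty ${\cal Z}\subseteq\cC'$ has at least $2|{\cal Z}|+1$ neighbours in
$I-y$.

For $\cX\subseteq\cK\setminus\cC$, the set $N(\cX)$ is disjoint from $I$, and
it is unchanged or gains $v$. The new value of $\sigma(\cX\cup{\cal Z})$
therefore exceeds the old value of $\sigma(\cX)$. So the new family is an
optimal frame, and high cores remain high. By the maximality of $|S|$, the set
$S$ is unchanged. Filling $\cC'$ within $I-y$ now contradicts ${\bf(p2)}$.
\ep

\bs\label{two}
No vertex of $U$ has two neighbours in the same core.
\es

\bp(uses \rf{shrink} and \rf{few}).
For cores of size three, use \rf{few}$(a2)$. Let $x\in U$ be adjacent to both
vertices of a core $K$ of size two, and let $\nu$ be a filling of $\cK$ that
avoids $x$. Some vertex of $K$ is adjacent both to $x$ and to the vertex of
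$\nu(K)$, contrary to \rf{shrink}$(a1)$.
\ep

\noindent{\bf Proof of \rf{Reg}} (uses \rf{noaug}, \rf{own}, \rf{noclosed},
and \rf{two}).
Put
\[
\alpha=\frac{3m-1}{3m^2+1},\qquad\varepsilon=\frac{m+1}{3m^2+1}.
\]
Then $m\alpha+\varepsilon=1$, $2\varepsilon\le\alpha\le3\varepsilon$, and
$3+2\alpha=1+2\varepsilon r=3(r+1)^2/(r^2+3)$. By \eqref{count} it is enough to
prove that
\begin{equation}\label{goal}
|U|\le2\alpha|\cL|+2\varepsilon r|S| .
\end{equation}
Let each piece $T_K$ give $\alpha$ to each of its owners, and let each vertex
of $S$ give $2\varepsilon$ to each of its neighbours in $U$. Suppose that
$x\in U$ owns $j(x)$ pieces, and has exactly one neighbour in $i(x)$ of them.
Then $x$ receives $1+\xi(x)$, where
$\xi(x)=\alpha(j(x)-m)+2\varepsilon d_S(x)-\varepsilon$. By \rf{own},
\begin{equation}\label{ds}
d_S(x)\ge3(m-j(x))+2i(x)-1 .
\end{equation}
Consequently,
\begin{equation}\label{xi}
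\xi(x)\ge
\begin{cases}
\big(2(j(x)-m)+2d_S(x)-1\big)\varepsilon&\mbox{if }j(x)\ge m,\\
4i(x)\varepsilon&\mbox{if }j(x)<m.
\end{cases}
\end{equation}
Call $x$ {\em poor} if $j(x)=m$ and $d_S(x)=0$. A poor vertex has
$\xi(x)=-\varepsilon$ and $i(x)=0$. Any other vertex of $U$ has $\xi(x)\ge0$,
and has $\xi(x)\ge\varepsilon$ if $j(x)\ge m$ or $i(x)\ge1$.

A poor vertex $x$ has at least $3m-1$ neighbours in its $m$ pieces. So we can
choose one of them, $T(x)$, such that $x$ is adjacent to all vertices of the
other $m-1$. We call the latter the {\em full} pieces of $x$. If $x$ is the
only owner of some piece, let that piece give it a second $\alpha$. Otherwise
we call $x$ a {\em client} of the other owner of $T(x)$, and $x$ takes
$\varepsilon$ from that owner. No piece gives more than $2\alpha$. So
\eqref{goal} follows once we show that $\xi(z)\ge h\varepsilon$ for every $z$
with $h\ge1$ clients.

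Say that $u\in U$ {\em releases} $v\in\mu(K)$ if $u$ has a neighbour in
$T_K-v$. By \rf{two}, the core of a full piece is a single vertex, so each of
its owners releases one of its vertices. A client $x$ of $z$ is {\em close} if
$z$ owns all $m$ pieces of $x$. It is {\em active} if it releases a neighbour
of $z$ in a piece that they both own. Different clients share different pieces
with $z$. Two active clients would give an augmentation consisting of $z$ and
the two released vertices. So $z$ has at most one active client.
\\[1ex]
${\bf(p1)}$ {\em If a client $x$ of $z$ is not close, then it is active, and
$z$ has exactly one neighbour in $T(x)$.}
Some full piece of $x$ has a second owner $z'\ne z$, which releases a vertex
$v'$ of that piece. By \rf{two}, $x$ has a neighbour $v\in T(x)\cap R$. If $z$
released $v$, then $\{v,x,v'\}$ would give an augmentation. So $v$ is the only
neighbour of $z$ in $T(x)$. Finally, $x$ releases $v$, because it has at least
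two neighbours in $T(x)$.
\\[1ex]
${\bf(p2)}$ Suppose that $h=1$, and let $x$ be the client. By ${\bf(p1)}$,
either $i(z)\ge1$, or $x$ is close and $j(z)\ge m$. So $\xi(z)\ge\varepsilon$
unless $x$ is close and $z$ is poor. In that case let $C$ consist of $x$, $z$
and their $m$ common pieces. By \rf{noclosed}, one of $x,z$ has a neighbour
$v\notin C$. The rest of the argument is symmetric in $x$ and $z$, so let it be
$x$. The vertex $z$ releases a vertex $v'$ of a full piece of $x$. Put
$\psi(v')=z$. If $v\notin U$, then $v\in T_K\setminus K^+$ for a piece $T_K$
owned by neither $x$ nor $z$, and we choose $\psi(v)\in A_K$. In either case
$\{v,x,v'\}$ and $\psi$ form an augmentation, a contradiction.
\\[1ex]
${\bf(p3)}$ Suppose that $h=2$. If both clients are close, then $j(z)\ge2m$ and
$\xi(z)\ge5\varepsilon$. Otherwise, by ${\bf(p1)}$, one client is active and
contributes $1$ to $i(z)$, while the other is close and not active. In each of
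the $m-1$ full pieces of the latter, $z$ is adjacent only to the core. Hence
$i(z)\ge3$ and $j(z)\ge m+1$. By \eqref{ds}, $j(z)\ge m+2$ or $d_S(z)\ge2$. So
$\xi(z)\ge3\varepsilon$ by \eqref{xi}.
\\[1ex]
${\bf(p4)}$ Finally, suppose that $h\ge3$. By ${\bf(p1)}$, at least $h-1$
clients are close, so $j(z)\ge(h-1)m$. Then \eqref{xi} gives
$\xi(z)\ge(6(h-2)-1)\varepsilon\ge h\varepsilon$.
\ep

\begin{thebibliography}{99}

\bibitem{EF} J. Edmonds and D. R. Fulkerson, Transversals and matroid
partition, {\em J. Res. Nat. Bur. Standards} 69B (1965) 147--153.

\bibitem{K} A. Kelmans, Packing $k$-edge trees in graphs of restricted vertex
degrees, arXiv:math/0610384.

\bibitem{K2} A. Kelmans, Packing 3-vertex paths in claw-free graphs and related
topics, arXiv:0910.4681.

\bibitem{KM} A. Kelmans and D. Mubayi, How many disjoint 2-edge paths must a
cubic graph have?, {\em J. Graph Theory} 45 (2004) 57--79.

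\bibitem{KMS} A. Kelmans, D. Mubayi and B. Sudakov, Asymptotically optimal
tree-packings in regular graphs, {\em Electron. J. Combin.} 8 (2001) R38.

\bibitem{KH} D. G. Kirkpatrick and P. Hell, On the complexity of general graph
factor problems, {\em SIAM J. Comput.} 12 (1983) 601--609.

\bibitem{KMZ1} A. Kosowski, M. Ma{\l}afiejski and P. \.Zyli\'nski, Packing
three-vertex paths in a subcubic graph, {\em DMTCS Proc.} AE (2005) 213--218.

\bibitem{KMZ2} A. Kosowski, M. Ma{\l}afiejski and P. \.Zyli\'nski, Tighter
bounds on the size of a maximum $P_3$-matching in a cubic graph,
{\em Graphs Combin.} 24 (2008) 461--468.

\bibitem{LP} L. Lov\'asz and M. D. Plummer, {\em Matching Theory},
North-Holland, 1986.

\bibitem{MM} Path partitions of regular graphs via fixed-endpoint rotations,
preprint, arXiv:2612.43774.

\bibitem{X} M. Xiao, On a generalization of Nemhauser and Trotter's local
optimization theorem, arXiv:1601.00164.

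\end{thebibliography}
\end{document}
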